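\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inc}[1]{\langle #1\rangle}

\title{\bf The odd Hadwiger's conjecture is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd Hadwiger's conjecture for the case $t$ asserts that graphs with no odd $K_t$-minor are $(t-1)$-colorable. It is now known to fail for large $t$. We prove that the order of a minimal counterexample is bounded by a computable function of $t$. For every fixed $t$ we also give a polynomial time algorithm which finds, in any graph, a $(t-1)$-coloring, an odd $K_t$-minor, or an odd minor of bounded order that is a minimal counterexample. Consequently, the largest chromatic number of a graph with no odd $K_t$-minor is a computable function of $t$.

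This removes the word ``almost'' from a theorem of Kawarabayashi, whose third outcome is a graph of unbounded order with chromatic number known only up to an error of one.
\end{abstract}

\section{Introduction}

\subsection{Hadwiger's conjecture and its odd variant}

An \emph{odd minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting all the edges of a cut. This relation is transitive. Hadwiger conjectured that graphs with no $K_t$-minor are $(t-1)$-colorable, and Gerards and Seymour conjectured the same for graphs with no odd $K_t$-minor.

Both conjectures are false. K\"uhn, Sauermann, Steiner and Wigderson \cite{KSSW} found graphs with no odd $K_t$-minor and chromatic number $(3/2-o(1))t$, and Hadwiger's conjecture itself was refuted in \cite{OAI}. On the other hand, Wood \cite{Wood}, extending work of Norin, showed that $3t-4$ colors suffice when there is no odd $K_t$-minor. The exact number of colors is not known. A \emph{minimal counterexample for the case $t$} is a graph other than $K_t$ which is not $(t-1)$-colorable, although all its proper odd minors are.

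\subsection{Algorithmic versions}

For ordinary minors, Kawarabayashi and Reed \cite{KR} gave a computable bound on the order of a minimal counterexample, together with a coloring algorithm. Less was known for odd minors. An algorithm of Kawarabayashi and Mohar \cite{KM} finds an odd $K_t$-minor, a counterexample of bounded order, or a coloring, but the coloring may use $2496t$ colors.

For $t-1$ colors the closest result is due to Kawarabayashi \cite{K}. His algorithm finds a coloring, an odd $K_t$-minor, or an odd minor $H$ with a tree-decomposition whose torsos have logarithmic size or are nearly bipartite. It colors $H$ with $\chi(H)+1$ colors. It neither bounds the order of $H$ nor determines whether $H$ is $(t-1)$-colorable.

\subsection{Results}

\begin{theorem}\label{main}
There is a computable function $f^*$ such that, for every fixed $t\ge3$, there is a polynomial time algorithm which, given a graph $G$, outputs
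\begin{enumerate}
\item a $(t-1)$-coloring of $G$, or
\item an odd $K_t$-minor of $G$, or
\item an odd minor of $G$ with at most $f^*(t)$ vertices which is a minimal counterexample for the case $t$.
\end{enumerate}
In particular, every minimal counterexample for the case $t$ has at most $f^*(t)$ vertices.
\end{theorem}

\begin{corollary}
The maximum chromatic number of a graph with no odd $K_t$-minor is a computable function of $t$.
\end{corollary}
\begin{proof}
Let $k\ge2$. If some graph with no odd $K_t$-minor is not $k$-colorable, then there is such a graph with at most $f^*(k+1)$ vertices. Test $k=2,3,\dots$ until there is none.
\end{proof}

A well-quasi-ordering argument alone would give neither a computable bound nor a way of finding the coloring. A graph that is minimal under minors is minimal under odd minors, so Theorem \ref{main} also gives a computable bound for ordinary minors. We do not use \cite{KR}. Our function $f^*$ is enormous, and the exponent in the running time depends on $t$. The proof uses the Four Color Theorem.

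\section{Overview of the proof}

Throughout, $k=t-1\ge2$, and a \emph{coloring} is a proper $k$-coloring. Section \ref{sred} defines three reductions. Our task is to show that a large graph with no reduction becomes planar after at most $k-4$ vertices are deleted.

Section \ref{sirr} eliminates nearly bipartite parts, and with them large clique minors. Section \ref{srow} finds many isomorphic pieces, each much larger than its boundary, attached in a row to a grid. If a piece can permute $m$ parallel paths, then the row can impose many equalities and inequalities between colors. It also shows that $3m$ colors are not used on the apex vertices (Section \ref{sforce}).

Taking $m$ maximal, a piece consists of a planar graph and a chain of gadgets along one face. For $m\ge2$ we find a part of the piece to which every boundary coloring extends (Sections \ref{splane} and \ref{sswap}). For $m=1$ the pieces are planar, and any non-planarity elsewhere gives a reduction or an odd $K_t$-minor (Section \ref{sfin}).

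Several ingredients are borrowed. The star reduction extends an argument of Dirac \cite{Dirac}. Turning the apex set into a clique, and finishing with Thomassen's theorem or the Four Color Theorem, follows \cite{KR,K}. Lemma \ref{chain} is a standard pumping argument \cite{Lag}, and Lemma \ref{region} is in the spirit of \cite{KT}. Many small pieces with small boundary are used in \cite{DN}, and permuting the paths of a long linkage in \cite{FKMPW}. The clique in Lemma \ref{clique} is a ring blowup in the style of \cite{CX}.

\section{Preliminaries}

Graphs are finite and simple. The \emph{neighbors} of a set $Y$ are the vertices outside $Y$ adjacent to $Y$. They form the set $N(Y)$, and $N[Y]=Y\cup N(Y)$. We write $G\inc Y$ for the graph on $N[Y]$ formed by the edges that meet $Y$. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. We write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

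To exhibit an odd minor, we label the vertices of a subgraph $0$ or $1$ and contract the edges whose ends have different labels. For example, take a subgraph $G'$ and paths with ends in $G'$, internally disjoint from $G'$ and from each other. Identifying the ends of the even paths and joining the ends of the odd paths gives an odd minor, provided no loop arises.

A \emph{pattern} $\sigma$ is a set of equalities and inequalities between vertices. The graph $G^\sigma$ is obtained by making these identifications and adding these edges. The \emph{pattern of a coloring} consists of all the equalities and inequalities it satisfies.

\begin{theorem}[\cite{GGRSV}]\label{bip}
If $\rho$ exceeds a computable function of $t$, and $G$ has a $K_\rho$-model but no odd $K_t$-minor, then there is a set $X$ with $|X|<8t$ such that the block of $G-X$ meeting all branch sets disjoint from $X$ is bipartite.
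\end{theorem}

Let $\Omega$ be a cyclically ordered set of vertices. A \emph{cross} is a pair of disjoint paths, internally disjoint from $\Omega$, whose ends lie in $\Omega$ and alternate.

\begin{theorem}[two paths theorem, see {\cite[Theorem 1.3]{KTW}}]\label{two}
If there is no cross, then there are disjoint, pairwise non-adjacent connected sets, called \emph{cells}, each avoiding $\Omega$ and having at most three neighbors, with the following property. After deleting the cells and making the neighborhood of each a clique, the graph can be drawn in a disk with $\Omega$ on the boundary in order.
\end{theorem}

A graph $J$ is \emph{$(\theta,c)$-unbreakable} if it has at least $3c$ vertices and every separation of order at most $\theta$ has a side with fewer than $c$ vertices. Such a separation $(A,B)$ is \emph{small} if $|A|<c$. The small separations form a tangle. A set $U$ is \emph{free} if no small separation $(A,B)$ of order less than $|U|$ has $U\subseteq A$.

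\begin{theorem}[\cite{MSW}]\label{grid}
For $q<g$ there is a computable $\theta$ as follows. If $U$ is a free set of $q$ vertices in a $(\theta,c)$-unbreakable graph, then there is a model of the $g\times g$ grid in which the first $q$ branch sets of the first column each contain a vertex of $U$. Moreover, no small separation $(A,B)$ of order less than $g$ has all branch sets of a row inside $A$.
\end{theorem}

\begin{theorem}[\cite{Th}]\label{thom}
A plane graph can be colored from lists of size at least $3$ on its outer face and at least $5$ elsewhere.
\end{theorem}

We also use the following facts.
\begin{itemize}
\item From a $K_r$-minor-free graph one can delete an $\varepsilon$-fraction of the vertices so that the components have size at most a computable function of $r$ and $\varepsilon$. This follows by iterating the separator theorem \cite{AST}.
\item For a set $W$ of vertices, either there are $\ell$ disjoint paths each joining two vertices of $W$, or at most $2\ell$ vertices meet all such paths \cite{Gal}.
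\item A fixed odd minor can be found in polynomial time if it exists \cite{KRW}.
\item Planar graphs can be $4$-colored in polynomial time \cite{RSST}.
\end{itemize}

\section{Reductions and the algorithm}\label{sred}

An \emph{$f$-reduction} of $G$ is one of the following.

\medskip\noindent{\bf Star reduction.} This consists of pairwise non-adjacent vertices $v_1,\dots,v_q$ with $q\ge1$, a set $Y$ of at most $f$ other vertices, and disjoint sets $Y_1,\dots,Y_q\subseteq Y$ with $q+|Y\setminus\bigcup Y_j|<k$. We require that each
\[
I_j=Y_j\cup\bigl(N(v_j)\setminus(Y\cup N(v_1)\cup\dots\cup N(v_{j-1}))\bigr)
\]
is an independent subset of $N(v_j)$. Deleting the $v_j$ and identifying each $I_j$ gives an odd minor. Its colorings extend to $G$, because each $v_j$ sees fewer than $k$ colors.

\medskip\noindent{\bf Local reduction.} This consists of a separation $(A,B)$ with $|A|\le f$, and a graph $G'\supseteq G[A\cap B]$ with fewer than $|A|$ vertices which meets $B$ only in $A\cap B$. We require that $G[B]\cup G'$ is an odd minor of $G$, and that every coloring of $A\cap B$ which extends to $G'$ extends to $G[A]$. In particular there is a local reduction if $D\ne\emptyset$, $|N[D]|\le f$, and every coloring of $G[N(D)]$ extends to $D$.

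\medskip\noindent{\bf Split.} This consists of a separation $(A,B)$ of order at most $f$ with $A,B\neq V(G)$, and a pattern $\sigma$ on $A\cap B$. We require that $G[B]^\sigma$ is an odd minor of $G$, and that so is $G[A]^\pi$ whenever $\pi$ is the pattern of a coloring of $G[A\cap B]$ obeying $\sigma$. To color $G$, color $G[B]^\sigma$, read off $\pi$, color $G[A]^\pi$, and permute the colors.

\begin{theorem}\label{core}
There is a computable $f=f(k)>k$ as follows. Suppose that $G$ has more than $f$ vertices and that all its odd minors with fewer vertices are colorable. Then $G$ has an $f$-reduction, or $G-Z$ is planar for some set $Z$ with $|Z|\le k-4$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{core}]
Put $f^*(t)=f(k)$. Either conclusion of Theorem \ref{core} makes $G$ colorable, so minimal counterexamples have at most $f$ vertices. Let $\mathcal C$ be the class of graphs all of whose odd minors are colorable. We can test membership in $\mathcal C$ in polynomial time, by testing for each non-colorable graph with at most $f$ vertices. If $G\notin\mathcal C$, a minimal graph found in this way gives outcome 2 or 3.

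Let $G\in\mathcal C$ have $v$ vertices. If $v\le f$, use brute force. If $G-Z$ is planar for some $Z$ with $|Z|\le k-4$, use the four-coloring algorithm. Otherwise search the polynomially many candidates for an $f$-reduction, with the condition ``is an odd minor of $G$'' weakened to ``belongs to $\mathcal C$''. One is found, and we recurse on one or two smaller members of $\mathcal C$. If there are two, their orders sum to at most $v+f$. By induction there are at most $4(v-f)-1$ calls when $v>f$.
\end{proof}

From now on $G$ is a counterexample to Theorem \ref{core}. \emph{Bounded} means bounded by a computable function of $k$ and the parameters already chosen, and \emph{many} means more than a suitable such function. We use only reductions of bounded size, and $f$ is chosen last, larger than all these bounds.

\section{Graphs with no reduction}\label{sirr}

Star reductions with $q=1$ show that, if $\deg v\le f$ and $I\subseteq N(v)$ is independent, then
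\begin{equation}\label{dirac}
\deg v-|I|+1\ge k .
\end{equation}
In particular $\deg v\ge k$.

\begin{lemma}\label{few}
For every $a$ there is a bounded $\beta(a)$ such that, if $|X|\le a$, then $G-X$ has
\textup{(a)} at most $\beta(a)$ components,
\textup{(b)} at most $\beta(a)$ vertices lying in no triangle, and
\textup{(c)} at most $\beta(a)$ end-blocks.
\end{lemma}
\begin{proof}
(a) Otherwise $2a^2+2$ components have the same neighborhood $Y$, and offer paths of the same parities between each pair of vertices of $Y$. Starting from singletons, merge two classes of $Y$ whenever no edge joins them and these components offer an even path between them. At the end, any two classes are joined by an edge or by an odd path. Let $\sigma$ be the pattern of this partition. Either half of our components can impose $\sigma$ on the rest of $G$, so we have a split.

(b) Otherwise, by (a) and Ramsey's theorem, there is a large independent set $V$ of such vertices, all in one component of $G-X$ and all with the same neighborhood $Y_2$ in $X$. Put $Y_1=\emptyset$. We modify $V,Y_1,Y_2$, keeping the following properties: $V$ is complete to $Y_1\cup Y_2$, and for $v\in V$ the set $I(v)=N(v)\setminus(Y_1\cup Y_2)$ is independent, avoids $X$, and has no neighbor in $Y_1$.

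A \emph{full star} has a center $v\in V$ and at most $a$ leaves in $I(v)$, including a neighbor of each $y\in Y_2$. Suppose there are not $|Y_1\cup Y_2|^2+2$ disjoint full stars, and let $W$ be the union of a maximal disjoint family. For each $v\in V\setminus W$ some $y\in Y_2$ has $N(y)\cap I(v)\subseteq W$. Shrink $V$ so that $y$ and $W\cap I(v)$ do not depend on $v$. Move $y$ from $Y_2$ to $Y_1$, and add $W\cap I(v)$ to $Y_1$. After at most $a$ rounds we have the required stars, and $V$ is still large.

Let $q=\max(1,\chi(G[Y_1]))$. If $q+|Y_2|<k$, then the color classes of $G[Y_1]$ and $q$ vertices of $V$ give a star reduction. So $q+|Y_2|\ge k$. Each full star provides a path of length three from any $y\in Y_2$ to any other vertex of $Y_1\cup Y_2$. Thus, with any two stars set aside, the others make $Y_2$ a clique complete to $Y_1$. If $Y_1\neq\emptyset$, adding one unused center gives an odd minor of chromatic number $q+|Y_2|+1>k$, a contradiction.

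So $Y_1=\emptyset$ and $|Y_2|\ge k-1$. Take a shortest path $P$ of $G-X$ between two of the stars, and set these two aside. Let $v$ be the center of the first. The second star together with $P-v$ is a tree containing a neighbor $u$ of $v$. Label this tree properly, giving $u$ the label $0$, and give $v$ and $Y_2$ the label $0$. Each $y\in Y_2$ has neighbors of both labels in the tree. We obtain an odd $K_{k+1}$-minor, a contradiction.

(c) Otherwise, by (a) and (b), there are many non-bipartite end-blocks $W_i\cup\{u_i\}$ with distinct cut vertices $u_i$ and the same set $Y=N(W_i)\cap X$. Each $y\in Y$ is joined to $u_i$ through $W_i$ by paths of both parities. By (a) and Gallai's theorem, $G-X$ has many disjoint paths with both ends among the $u_i$. These paths avoid all the $W_i$. Let one of them have ends $u_1,u_2$.

We split off $A=N[W_1]$. If $u_1$ is complete to $Y$, let $\sigma$ be empty. Otherwise let $\sigma$ identify $u_1$ with a non-neighbor $y\in Y$. This identification can be made through $W_1$, and also through the $u_1$--$u_2$ path and $W_2$. Each of the other paths, with its two end-blocks, joins any two vertices of $Y$ with either parity. So every $G[A]^\pi$ required for a split is an odd minor.
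\end{proof}

\begin{lemma}
There is a bounded $r\ge5$ such that $G$ has no $K_r$-minor.
\end{lemma}
\begin{proof}
Otherwise Theorem \ref{bip} gives a large bipartite block of $G-X$ with $|X|<8t$. By Lemma \ref{few}(b), most of its vertices lie in triangles of $G-X$, and so are cut vertices. This contradicts Lemma \ref{few}(c).
\end{proof}

Fix an integer $d$ such that every $K_r$-minor-free graph has at most $d$ times as many edges as vertices.

\begin{lemma}\label{chain}
For every $s$ there is a bounded $L=L(s)$ such that there are no sets $Y_1\subsetneq\dots\subsetneq Y_L$, each with at most $s$ neighbors, with $|N[Y_L]|\le f$.
\end{lemma}
\begin{proof}
Let $M>2^{s+k^s}$ and $L=M^{s+1}$. The sets give a strictly increasing chain of separations $(N[Y_i],V(G)\setminus Y_i)$. Cut it into blocks of $M$ consecutive members. If between the ends of each block there is a separation of order less than $s$, these form a chain of length $M^s$, and we repeat with $s-1$. Eventually, by Menger's theorem, we get $M$ separations $(A_i,B_i)$ of the same order $s'$, and $s'$ disjoint paths from the first separator to the last.

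Index each separator by these paths. Choose $i<j$ so that all subpaths between the $i$th and $j$th separators are even, and the same colorings of the separator extend to $G[A_i]$ and to $G[A_j]$. Replacing $G[A_j]$ by $G[A_i]$, while keeping the edges within $A_j\cap B_j$, is a local reduction.
\end{proof}

A set $X$ is an \emph{$(s,c)$-region} if $|N(X)|\le s$ and every proper subset of $X$ with at most $s$ neighbors has fewer than $c$ vertices.

\begin{lemma}\label{region}
For every $s$ and every computable function $g$ there is a bounded $\nu$ as follows. Every set with at least $\nu$ vertices and at most $s$ neighbors contains an $(s,c)$-region with at least $g(c)$ vertices, for some $c\le\nu$.
\end{lemma}
\begin{proof}
Let $L=L(s)$, $c_1=1$, $c_{j+1}=\max(g(c_j),c_j+1)$ and $\nu=c_{L+1}$. Choose subsets $Y_{L+1}\supseteq\dots\supseteq Y_1$ in turn, each minimal subject to $|Y_j|\ge c_j$ and $|N(Y_j)|\le s$. If $Y_j=Y_{j+1}$, this set is as required with $c=c_j$. Otherwise $|Y_L|<\nu$, and we contradict Lemma \ref{chain}.
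\end{proof}

Put $s_0=2(k+1)(2d+12)+r$. We fix an $(s_0,c_0)$-region $X_0$, whose size will be specified in Section \ref{sfin}. The \emph{ratio} of a set $Y$ is $|Y|/(|N(Y)|+1)$.

\begin{lemma}\label{pieces}
For all $\Lambda$ and $c$ there is a bounded $w$ as follows. Let $Y$ be a set of ratio at least $w$ in a $K_r$-minor-free graph, and suppose that its proper subsets with at most $2d$ neighbors have fewer than $c$ vertices. Then $Y$ contains at least $|Y|/w$ disjoint connected sets $P$ with $|N[P]|\le w$ and ratio at least $\Lambda$.
\end{lemma}
\begin{proof}
Delete at most $\varepsilon|Y|$ vertices from $Y$ to leave components of bounded size. Let $S$ consist of the deleted vertices and $N(Y)$. For large $w$ we have $|S|+1\le2\varepsilon|Y|$.

By contracting the components and counting edges, at most $|S|$ of them have more than $2d$ neighbors. Consider the others in turn, and contract one onto a neighbor whenever this creates a new edge within $S$. This happens at most $d|S|$ times. The neighborhoods of the remaining components are cliques of a $2d$-degenerate graph on $S$. There are at most $4^d|S|+1$ such cliques, and each is the neighborhood of at most $c$ components.

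So there are $O(\varepsilon|Y|)$ components $P$. Counting edges again gives $\sum(|N(P)|+1)=O(\varepsilon|Y|)$, with constants depending only on $c$ and $d$. For small $\varepsilon$, the components of ratio at least $\Lambda$ therefore cover half of $Y$.
\end{proof}

\section{Rows of pieces}\label{srow}

A \emph{row} of length $n$ consists of an \emph{apex set} $Z$, connected sets $R_1,\dots,R_n$ called \emph{pieces}, and sequences $T_1,\dots,T_n$ of \emph{terminals}, with the following properties.
\begin{itemize}
\item The sets $Z,R_1,T_1,\dots,R_n,T_n$ are disjoint, and $N(R_i)=T_i\cup Z$.
\item The graphs $G[R_i\cup T_i\cup Z]$ are isomorphic, by maps that fix $Z$ pointwise and respect the sequences $T_i$.
\item Place $T_1,\dots,T_n$ in order on the boundary of a disk. Every forest of maximum degree at most three drawn in the disk, whose leaves are distinct terminals, has a subdivision in $G$ with the same leaves which otherwise avoids $Z$ and all $R_i\cup T_i$.
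\end{itemize}

\begin{lemma}\label{row}
For all $n$ and $\Lambda\ge c_0$ there is a bounded $\theta=\theta(n,\Lambda)\ge4$, and for every $c\ge\theta$ a bounded $\nu=\nu(n,\Lambda,c)$, as follows. Let $Y\subseteq X_0$ have ratio at least $\nu$. Let $Z_0$ be a set of at most $k$ vertices outside $Y$ such that $J=(G-Z_0)\inc Y$ is $(\theta,c)$-unbreakable. Then there is a row of length $n$, whose forests are realized in $J$, with
\[
R_i\subseteq Y,\qquad T_i\subseteq V(J),\qquad |Z|<r,\qquad \Lambda(|T_i|+1)\le|R_i|<c.
\]
Given also a free set $U$ of at most four vertices of $J$, we can arrange that $U$ avoids all $R_i\cup T_i$ and can be placed, in some order, between $T_n$ and $T_1$ as further terminals. Forests with leaves in $U$ are allowed to use $Z\cap V(J)$.
\end{lemma}
\begin{proof}
Lemma \ref{pieces} gives $w$ and at least $|Y|/w$ sets $P$. Choose in turn $n'$, $g$ and $\theta$, each large in terms of $n,w,r$ and the previous ones.

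\medskip\noindent\emph{Step 1: the pieces.}
Call a vertex \emph{low} if its degree in $J$ is less than $c$. The vertices of each $P$ are low. So are those of $A\setminus B$ for each small separation $(A,B)$. In Steps 1 and 2, distances are measured along paths of $J$ all of whose vertices, except possibly the last, are low. Let $\mathcal B(P)$ be the set of vertices at distance at most $2c$ from $P$.

These sets have bounded size, and a low vertex lies in boundedly many of them. Discard $P$ if $\mathcal B(P)$ contains a low vertex outside $Y$. Many sets remain. By the sunflower lemma, we may keep many of them so that any two of the $\mathcal B(P)$ have the same intersection $Z^*$. No vertex of $Z^*$ is low.

An \emph{exit} is a vertex of $\mathcal B(P)\setminus Z^*$ which is not low or has distance $2c$ from $P$. In $J[\mathcal B(P)\setminus(Z^*\cup P)]$, take a smallest set $T$ separating the neighbors of $P$ from the exits. Let $R$ be the component of $J[\mathcal B(P)\setminus(Z^*\cup T)]$ containing $P$. Then $|T|\le|N(P)|$. By Menger's theorem, $T\subseteq N(R)$ and $T$ is joined to exits by $|T|$ disjoint paths in $\mathcal B(P)\setminus Z^*$. Since $R$ contains no exit, $R\subseteq Y$ and $N(R)\subseteq T\cup Z^*\cup Z_0$.

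Keep many of these pieces with the same set $Z=N(R)\setminus T$ and the same isomorphism type. Then $|Z|<r$, as $G$ has no $K_{r,r}$-minor. So unbreakability gives $|R\cup T|<c$. Also $T\ne\emptyset$, since $R\subsetneq X_0$ and $|R|\ge c_0$.

If $(A,B)$ is small and $T\subseteq A$, then each path from $T$ to an exit meets $A\cap B$. Indeed, otherwise it has fewer than $c$ vertices, all low, and so ends at a low vertex at distance less than $2c$.

\medskip\noindent\emph{Step 2: a free set.}
Choose a small separation $(A,B)$ of minimum order with $U\cup(Z\cap V(J))\subseteq A$, and put $U^*=A\cap B$. Then $|U^*|<r+4$ and $Z\cap V(J)\subseteq U^*$. The set $U^*$ is free, since a small separation $(A',B')$ violating this would give the better choice $(A\cup A',B\cap B')$. As $U$ is free, it is joined to $U^*$ by $|U|$ disjoint paths in $J[A]$.

Keep $n'$ pieces for which $\mathcal B(P)\setminus Z^*$ avoids $A\cup\mathcal B(U^*)$. We claim that $W=U^*\cup\bigcup T_i$ is free. Let $(A',B')$ be small with $W\subseteq A'$. By Step 1, $A'\cap B'$ has at least $\sum|T_i|$ vertices outside $\mathcal B(U^*)$. Let $D$ be the union of the components of $J[A'\setminus B']$ that meet $U^*$. The set $N_J(D)\cup(U^*\setminus D)$ lies in $A'\cap B'\cap\mathcal B(U^*)$, and has size at least $|U^*|$ because $U^*$ is free. This proves the claim.

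\medskip\noindent\emph{Step 3: the grid.}
Apply Theorem \ref{grid} to $W$. The branch sets that miss $W$ have a connected union, which contains a whole row of the grid. So this union avoids all $R_i$ and $A\setminus B$. Each vertex of $W$ is joined to the second column by a path through its own branch set. This path also avoids all $R_i$ and $A\setminus B$, because their neighbors in $J$ lie in $W$. Since $g$ is large, all the required forests exist for \emph{some} order of $W$.

\medskip\noindent\emph{Step 4: making each $T_i$ consecutive.}
Use the isomorphisms to label $T_i$ as $\tau_i^1,\dots,\tau_i^h$. By Ramsey's theorem we may keep many pieces so that the order on $U^*\cup T_i\cup T_j$ is the same for all $i<j$. Each sequence $\tau_1^a,\tau_2^a,\dots$ is then monotone.

For two labels $a,a'$, there are two possibilities. Either their sequences occupy disjoint intervals, or they run in the same direction and $\tau_i^a,\tau_i^{a'}$ both precede $\tau_j^a,\tau_j^{a'}$ in that direction whenever $i<j$. The second relation is an equivalence. So the terminals fall into intervals avoiding $U^*$, called \emph{zones}, in each of which the pieces appear one after another.

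Form $n$ groups of $h+1$ consecutive pieces. In each group keep the first piece, and give each of its terminals outside the first zone its own helper among the other $h$ pieces. Join such a terminal to a terminal of its helper in the same zone, using nested arcs close to the boundary of the disk. Continue through the helper to one of its terminals in the first zone.

Now all terminals of the kept piece emerge in the interval of the first zone that belongs to its group. The arcs do not obstruct forests with leaves in the first zone or in $U^*$. Making the same choices in all groups gives the row, and $U$ is reached through $U^*$.
\end{proof}

\section{Forcing colors with a row}\label{sforce}

In Sections \ref{sforce} and \ref{sswap} we fix a row given by Lemma \ref{row}, and write $R,T$ for $R_1,T_1$. Its length $n$ depends only on $k$: it exceeds $\beta(r)$, and the number of pieces used by any scheme below. The number $\Lambda$ is large in terms of $k$ and $c_0$.

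The pieces are isomorphic. So by Lemma \ref{few}, every vertex of $R$ lies in a triangle of $G[R\cup T]$, and every nonempty subset of $R$ has at least two neighbors outside $Z$. By Menger's theorem, some triangle is joined to $T$ by two disjoint paths. Hence each piece contains a \emph{switch}, that is, two terminals joined by both an even and an odd path.

\subsection{Swaps and schemes}

Let $H$ be obtained from $G[R\cup T]$ by adding a grid with $k+2$ rows and $|T|+2$ columns. Its $j$th row runs from $a_j$ to $b_j$, and its bottom row is $a_1,T,b_1$. The \emph{pins} are the vertices of the left column, the top row and the right column, ordered from $a_1$ over the top to $b_1$. We picture the grid inside the disk, next to $T$. In this way disjoint paths of $H$ can be realized in $G$ at any piece.

A \emph{$p$-swap} is a set of $p$ disjoint paths of $H$ from pins $u_1<\dots<u_p$ to pins $v_p<\dots<v_1$, where $u_p<v_p$, in which $u_p$ is not joined to $v_p$. For $p\ge3$, deleting a path that contains neither $u_p$ nor $v_p$ leaves a $(p-1)$-swap. Let $m$ be the largest $p\le k$ for which there is a $p$-swap, and let $m=1$ if there is none.

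A \emph{floor} is a set of $m$ disjoint paths from $\{a_1,\dots,a_m\}$ to $\{b_1,\dots,b_m\}$. A \emph{high switch} is a floor together with an even and an odd path between the same two pins, both avoiding the floor. Let $Z_1$ be the set of $z\in Z$ for which some path of $H$ from a pin to a neighbor of $z$ avoids some floor. Let $Z_2=Z\setminus Z_1$.

A \emph{cable} is a bundle of at most $m$ parallel paths, called \emph{wires}, running along the boundary of the disk past its own stretch of consecutive pieces. Sending the lowest $p$ wires through a $p$-swap permutes them and moves the $p$th. By induction on $p$, these permutations generate the symmetric group. So the wires can be reordered at will, and we can do the following in any sequence:
\begin{itemize}
\item send a wire through a switch, or join it to any $z\in Z$ through a piece, after making it lowest;
\item join two wires, after making them neighbors;
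\item start a path from a wire into the disk, after making it highest.
\end{itemize}
If there is a high switch, a cable may also carry \emph{upper wires}, which run just above it along disjoint parts of its stretch. An upper wire can be joined to every wire of the cable, and can start paths into the disk. While the cable follows a floor, the upper wire can pass through a high switch or be joined to any $z\in Z_1$. The other wires start no paths into the disk from beneath an upper wire.

A \emph{scheme} consists of cables, a subgraph of $G$ called the \emph{target}, and paths called \emph{connections}. A connection joins a wire to another wire or to a vertex of the target, and is marked $=$ or $\ne$. Connections within a cable, and those to apex vertices, are made as above. The others are drawn without crossings in the disk above the cables. A connection to a non-apex vertex of the target ends with a prescribed path, its \emph{lead}. The leads are disjoint from each other and from the target, except at their ends in the target. Two apex vertices are related by connecting both to an extra cable with one wire.

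\begin{lemma}\label{scheme}
Add to the target of a scheme one vertex for each wire. Identify the ends of the connections marked $=$, and join the ends of those marked $\ne$. If no loop arises, the result is an odd minor of $G$.
\end{lemma}
\begin{proof}
On each wire, put a switch (a high switch for an upper wire) before and after every point where a connection is attached. The part of the scheme in the disk is then a forest of maximum degree at most three, so the scheme is realized in $G$.

Label the target $0$. Label each connection marked $=$ properly, and each one marked $\ne$ with exactly one monochromatic edge. This is possible because at most one of its ends is in the target. (Two connections marked $=$ may share a final segment ending at a terminal. Their labels then agree on it.) Finally, choose the route through each switch so that the labels at the attachment points extend to a proper labeling of the wire.
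\end{proof}

The first half of the proof of Lemma \ref{clique} below uses no upper wire, and gives $3m\le k$. Thus $m<k$, and $H$ has no $(m+1)$-swap.

\subsection{The structure of a piece}

Choose $m+1$ disjoint paths from $\{a_1,\dots,a_{m+1}\}$ to $\{b_1,\dots,b_{m+1}\}$ avoiding rows $m+2,\dots,k+2$. Let $C$ be the component of the rest of $H$ that contains those rows, and choose the paths with $C$ maximal. Since there is no $(m+1)$-swap, one of the paths, $Q$, joins $a_{m+1}$ to $b_{m+1}$. The others form a floor $Q_1,\dots,Q_m$.

The set $C$ has no neighbor on any $Q_j$. Otherwise we could reroute $Q_j$ through $C$ to start at $a_{m+2}$, and obtain an $(m+1)$-swap. Let $x_0=a_{m+1},x_1,\dots,x_p=b_{m+1}$ be the neighbors of $C$, in order along $Q$.

By the maximality of $C$, every such system of $m+1$ paths in $H-C$ uses $x_i$. So $H-C$ has a separation $(A_i,B_i)$ between the two sets of ends with separator $S_i\cup\{x_i\}$, where $S_i$ has one vertex on each $Q_j$. Take $A_p=V(H-C)$, and take $A_i$ minimal for $i<p$. By submodularity these separations form an increasing chain.

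The graph $H_i=H[A_i\cap B_{i-1}]$ is the $i$th \emph{gadget}. The vertices \emph{strictly between} $i$ and $j$ are those of $A_j\cap B_i$ outside $S_i\cup S_j\cup\{x_i,x_j\}$.

Let $H^*$ be the graph on $C\cup\{x_0,\dots,x_p\}$ and a new vertex $\omega$. Its edges are the edges of $H$ that meet $C$, and all $x_{i-1}x_i$ and $\omega x_i$. Put $R^*=R\cap V(H^*)$. Every apex vertex with a neighbor in $R^*$ belongs to $Z_1$.

Suppose that $D\subseteq V(H)$ avoids the top row. Each terminal in $D$ has a neighbor of $D$ above it in its column. Hence
\begin{equation}\label{real}
|N_G(D\cap R)|\le 2|N_H(D)|+r .
\end{equation}
Since $R\subsetneq X_0$, fewer than $c_0$ vertices of $R$ lie strictly between $i-1$ and $i$. Thus $|R|\le|R^*|+(p+1)(c_0+m)$, while $p+1\le|R^*|+(k+2)(|T|+2)$. So $|R^*|/(|T|+1)$ is as large as we wish when $\Lambda$ is large. We also have:
\begin{equation}\label{smallsets}
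\text{a set $Y\subseteq R^*$ with at most $2d+12$ neighbors in $H^*$ has fewer than $c_0$ vertices.}
\end{equation}
To see this, for each maximal interval $x_{i+1},\dots,x_{j-1}$ in $Y$ add to $Y$ the vertices strictly between $i$ and $j$. The resulting set has at most $(m+1)(2d+12)$ neighbors in $H$, and \eqref{real} applies.

\begin{lemma}
There is a high switch.
\end{lemma}
\begin{proof}
Suppose that $C\cap R=\emptyset$. Then $Q$ has at least $|R^*|/c_0-|T|>|T|$ disjoint subpaths in $R$, each containing $c_0$ of the $x_i$. By \eqref{smallsets}, each has more than $2d$ neighbors in $T$. Contracting them gives a minor with too many edges.

So there is a vertex in $C\cap R$, and it lies in a triangle of $H[C\cup V(Q)]$. In this graph the triangle is joined to the pins by two disjoint paths. Indeed, a set cut off from the pins by one vertex would avoid $Q$. It would then have at most one neighbor in $H$, and so be a subset of $R$ with at most one neighbor outside $Z$. The two paths and the triangle give a high switch.
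\end{proof}

\begin{lemma}\label{clique}
$|Z|+3m\le k$ and $|Z_1|+3m+1\le k$.
\end{lemma}
\begin{proof}
Take three cables of $m$ wires each, and relate all pairs of wires and apex vertices by $\ne$. The connections between two cables are drawn in parallel, and the three bands form a triangle. This gives an odd clique minor of order $|Z|+3m$.

For the second inequality use $Z_1$ in place of $Z$, and put an upper wire on the first cable between its two bands. It reaches the other two cables through the inside of the triangle.
\end{proof}

\begin{lemma}\label{cells}
Every nonempty $D\subseteq R$ has at least three neighbors outside $Z$. If it has exactly three, then $m=1$ and $D$ has a neighbor in $Z_2$.
\end{lemma}
\begin{proof}
Choose a counterexample with the fewest neighbors $p_1,\dots,p_q$ outside $Z$. By Menger's theorem they are joined to $T$ by disjoint paths in $G[R\cup T]-D$. Use these as leads, numbered in order. We impose the pattern of an arbitrary coloring of $G[N(D)]$ on the target $G[N[D]]$. For this, connect $p_j$ by $=$ to a wire $w_j$, and relate all pairs among these wires and $N(D)\cap Z$ as the pattern requires.

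If $q\le2m$, the wires fit in two cables. Otherwise $q=3$, $m=1$ and $N(D)\cap Z\subseteq Z_1$. Then let $w_2$ be an upper wire above $w_1$, and let $w_3$ form a second cable. The connections leave the cables in the non-crossing order
\[
w_1p_1;\quad w_2p_2,\ w_2w_3;\quad w_1w_3;\quad w_3w_1,\ w_3w_2,\ w_3p_3 .
\]
The resulting odd minor is colorable. So every coloring of $G[N(D)]$ extends to $D$, and we have a local reduction.
\end{proof}

\begin{lemma}\label{planarpiece}
If $m=1$, then $|Z_1|=k-4$, $|Z_2|\le1$, and $G[R\cup T\cup Z_2]$ has a plane drawing with $T\cup Z_2$ on the outer face.
\end{lemma}
\begin{proof}
Let $\Pi$ be $G[R\cup T]$ with a new vertex $z$, adjacent to all vertices that have a neighbor in $Z_2$. Let $\Omega=(T,z)$. A cross avoiding $z$ gives a $2$-swap. In a cross with an end at $z$, the path not containing $z$ extends to a floor, so some vertex of $Z_2$ belongs to $Z_1$. Hence there is no cross. By Lemma \ref{cells} there are no cells, so $\Pi$ can be drawn in a disk with $\Omega$ on the boundary. For the same reason, every triangle of $\Pi$ bounds a face.

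By Lemma \ref{clique} it remains to exclude $|Z_1|\le k-5$. Let $v\in R$ have degree $\delta(v)$ in $\Pi$. Two neighbors of $v$ can be adjacent only if they are consecutive around $v$. If $v$ is not adjacent to $z$, then \eqref{dirac} gives $\lceil\delta(v)/2\rceil+|Z_1|+1\ge k$, so $\delta(v)\ge7$. If it is, then $\lfloor(\delta(v)-1)/2\rfloor+|Z|+1\ge k$, so $\delta(v)\ge5$.

Let $B=R\cap N_\Pi(z)$ and $O=(R\cup T)\setminus B$. In the negative sum $\sum_{v\in V(\Pi)}(\delta(v)-6)$, the set $B\cup\{z\}$ contributes at least $-6$, and $O$ contributes at least $\frac17\sum_O\delta(v)-6|T|$. So $\sum_O\delta(v)\le42(|T|+1)$. A vertex $v\in B$ has at most two neighbors in $B$, as $vz$ lies in at most two triangles. Thus $v$ has a neighbor in $O$. It follows that $|R|\le84(|T|+1)$, a contradiction.
\end{proof}

\section{Well-connected parts of plane graphs}\label{splane}

Let $\Pi$ be a plane graph. For $Y\subseteq V(\Pi)$, let $\widehat Y$ consist of $Y$ and the vertices outside the closure of the outer face of $\Pi\inc Y$. Every neighbor of $\widehat Y$ is a neighbor of $Y$ lying on that face. Also, $Y\subseteq\widehat P$ implies $\widehat Y\subseteq\widehat P$.

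\begin{lemma}\label{heavy}
Let $\mu(Y)$ count the vertices of $Y$ in some fixed subset of $V(\Pi)$. Suppose that $\mu(P)\ge\lambda(|N(P)|+1)$ with $\lambda\ge2c+\theta$, and that every subset of $\widehat P$ with at most $3\theta$ neighbors has fewer than $c$ vertices. Then there is $Y\subseteq\widehat P$, with $\mu(Y)\ge\lambda$ and ratio at least $\lambda/(3\theta+2)$, such that
\begin{enumerate}[\rm(a)]
\item $N(Y)$ lies on the outer face of $\Pi\inc Y$;
\item every separation $(A,B)$ of $\Pi\inc Y$ of order at most $\theta$ has a side, say $A$, with $|Y\setminus B|<c$, and this side contains at most $|A\cap B|$ vertices of $N(Y)$;
\item no $Y'\subsetneq Y$ has $\mu(Y')=\mu(Y)$ and $|N(Y')|\le|N(Y)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $Y\subseteq\widehat P$ \emph{heavy} if $\mu(Y)\ge\lambda\max(1,|N(Y)|-3\theta)$. The set $P$ is heavy. Choose a heavy $Y$ with $|N(Y)|$ minimum, and then with $|Y|$ minimum. Since $|N(Y)|>3\theta$, the ratio is as claimed. Statement (c) is immediate, and (a) follows by considering $\widehat Y$.

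For (b), let $Y_1=Y\setminus B$ and $Y_2=Y\setminus A$. Then $|N(Y_1)|+|N(Y_2)|\le|N(Y)|+2\theta$. If both sets have at least $c$ vertices, then both have more than $3\theta$ neighbors, and hence fewer neighbors than $Y$. So neither is heavy, and $\mu(Y)<\lambda(|N(Y)|-4\theta)+\theta$, a contradiction.

Thus we may assume that $|Y_1|<c$. Then $\mu(Y_2)\ge\mu(Y)-c-\theta\ge c$, so $|N(Y_2)|>3\theta$. If $|A\cap N(Y)|>|A\cap B|$, then $|N(Y_2)|<|N(Y)|$, and $Y_2$ is heavy. This is a contradiction.
\end{proof}

\section{Pieces with a swap}\label{sswap}

\begin{theorem}\label{mone}
If $\Lambda$ is large enough in terms of $k$ and $c_0$, then $m=1$.
\end{theorem}

We suppose that $m\ge2$ and find a local reduction. Write $c=c_0$. By Lemma \ref{clique}, $k-|Z_1|\ge7$.

\subsection{Cones}

\begin{lemma}
The graph $H^*$ has a plane drawing with $\omega$ and the top row on the outer face. The edges $\omega x_0,\dots,\omega x_p$ leave $\omega$ in this order, with the outer face between the last and the first.
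\end{lemma}
\begin{proof}
First, every nonempty set $D$ of non-pins has at least four neighbors in $H$. For $D\subseteq R$ this is Lemma \ref{cells}. If $D$ meets the grid and has at most three neighbors, then it meets the grid in a single terminal $\tau$, and $N(D)$ consists of the three grid neighbors of $\tau$. But $\tau$ has a neighbor in $R$, so $D\cap R$ contradicts Lemma \ref{cells}.

Identify all vertices of $Q_1,\dots,Q_m$ into one vertex $\omega$. Let $\Omega$ consist of $\omega$ and the pins from $a_{m+1}$ to $b_{m+1}$. A cross avoiding $\omega$, together with $m-1$ of the $Q_j$, is an $(m+1)$-swap. If a cross has an end at $\omega$, continue that path along the appropriate $Q_j$ to its right end. With the other $m-1$ paths of the floor, we again get an $(m+1)$-swap. So Theorem \ref{two} applies, and by the first paragraph every cell is adjacent to $\omega$.

Suppose a cell $D$ meets $N_H[C]$. Since $C$ is connected and contains pins, $D$ has a neighbor in $C$. So $D$ has at most one neighbor on $Q$, and therefore avoids $Q$. Then $D\subseteq C$, and $D$ is not adjacent to $\omega$, a contradiction.

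Hence the drawing contains $H\inc C$, and a path through $x_0,\dots,x_p$ that crosses the disk with $C$ on one side. Delete everything else, suppress the other vertices of this path, and put $\omega$ on its other side.
\end{proof}

In this subsection, neighbors and ratios refer to $H^*$, and $\mu$ counts the vertices $x_i$. The \emph{span} of a set is the smallest interval of $x_0,\dots,x_p$ containing all its $x_i$. If $P\subseteq R^*$ and $x_i$ is outside the span of $P$, then the edge $\omega x_i$ lies in the outer face of $H^*\inc P$. So $\widehat P$ has the same span as $P$.

\begin{lemma}\label{avoid}
For every $\lambda\ge2$ there is a bounded $\lambda'$ as follows. Let $Y\subseteq R^*$ and $E\subseteq\{x_0,\dots,x_p\}$ satisfy $|Y|\ge\lambda'(|N(Y)|+|E|+1)$. Then there is a connected $P\subseteq Y$ with $\mu(P)\ge\lambda(|N(P)|+1)$ whose span avoids $E$.
\end{lemma}
\begin{proof}
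By \eqref{smallsets} and Lemma \ref{pieces}, $Y$ contains at least $|Y|/w$ disjoint connected sets $P$ of size at most $w$ and ratio at least $7(\lambda+1)$. Vertices of $C\cap R$ have degree at least $k-|Z_1|\ge7$ in $H^*$. So Euler's formula for $H^*\inc P$ gives $\mu(P)\ge|P|/7-|N(P)|$, which is enough.

By planarity, the spans of these sets are nested or disjoint. If all of them meet $E$, then many are nested. For each of the nested sets, take a path in $P$ between the ends $x_i,x_j$ of its span, and close it to a cycle through $\omega$. Let $D$ consist of the vertices inside this cycle and the vertices strictly between $i$ and $j$, excluding the path. Then $D$ has at most $w+2m$ neighbors in $H$. The sets $D\cap R$ form a strictly increasing chain. By \eqref{real}, this contradicts Lemma \ref{chain}.
\end{proof}

For each grid vertex outside $C$, choose a gadget $H_i$ containing it, and \emph{mark} $x_{i-1}$ and $x_i$. If the grid vertex is some $x_j$, also mark $x_{j-1}$ and $x_{j+1}$ where they exist. There are at most $3(k+2)(|T|+2)$ marks.

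If $P\subseteq R^*$ has an unmarked span, then $\widehat P\subseteq R^*$. Indeed, suppose that $\widehat P$ contains a grid vertex, and take a highest one. It is not an $x_j$, so it lies in $C$, and it is not in the top row. The vertex above it belongs to $H^*$ but not to $N(P)$. So that vertex also lies in $\widehat P$, a contradiction.

A \emph{$\lambda$-cone} is a set $Y\subseteq\widehat P$ given by Lemma \ref{heavy}, with $\theta=4$, from such a set $P$. The hypothesis on subsets holds by \eqref{smallsets}. We always take $\lambda>4c+4$. The vertices $x_i\in Y$ form the \emph{base} of $Y$. The first $c$ and the last $c$ base vertices form the left and right \emph{margins}. Put $Y^\circ=Y\cap C$ and $\partial Y=N(Y)\setminus\{\omega\}$.

\begin{lemma}\label{geom}
Let $Y$ be a cone.
\begin{enumerate}[\rm(i)]
\item The base is an interval.
\item Each $v\in Y^\circ$ has at most two neighbors in $\partial Y$. Fewer than $c$ base vertices lie between any two neighbors of $v$ in the base.
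\item A base vertex that is joined to $\partial Y$ by an edge, or by a path of length two through $Y^\circ$, lies in a margin.
\item Each margin has at most two neighbors in $\partial Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We refer to (a)--(c) of Lemma \ref{heavy}. By (a), we may regard $H^*\inc Y$ as drawn in a disk with $N(Y)$ on the boundary.

(i) Otherwise some $x_l\in N(Y)$ lies between the first base vertex $x_i$ and the last one $x_j$. The edge $\omega x_l$, closed up through the outer face, gives a separation with separator $\{\omega,x_l\}$, and with $x_{i-1}$ and $x_{j+1}$ on different sides. Each side contains three vertices of $N(Y)$, contrary to (b).

(ii) Suppose $v$ has neighbors $y,y',y''\in\partial Y$, in this order starting from $\omega$. The path $yvy''$ cuts off a part that contains $y'$ and no base vertex. Removing this part and $v$ from $Y$ contradicts (c). For the second statement, apply \eqref{smallsets} to the vertices of $Y$ inside the cycle $\omega x_ivx_j$.

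(iii) Such a vertex $x$ lies on a path from $\omega$ to $\partial Y$ with at most four vertices. This path separates the base vertices before $x$ from those after $x$. Now use (b).

(iv) Take the rightmost edge $xy$ between the left margin and $\partial Y$. The left side of the path $\omega xy$ contains $\omega$ and all neighbors of this margin in $\partial Y$. The right side contains at least $c$ further base vertices. So (b) gives the claim. The right margin is symmetric.
\end{proof}

Given a cone, shift the indices so that its base is $x_1,\dots,x_{\ell-1}$. By the marking, every grid vertex in $H_1\cup\dots\cup H_\ell$ lies in $S_0\cup S_\ell$. From these gadgets and from $S_0,\dots,S_\ell$, delete the vertices that are not in $G$. Thus $|S_i|\le m$.

Put $K=S_0\cap S_\ell$. Define \emph{checkpoints} as follows: $i_0=0$, and $i_j$ is the least $i\in(i_{j-1},\ell]$ with $S_{i_{j-1}}\cap S_i=K$. Let $M=((k+1)!+4)(c+4)$. The cone is \emph{good} if $i_M$ exists.

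\begin{lemma}
There is a good cone.
\end{lemma}
\begin{proof}
Choose $\lambda_m,\lambda_{m-1},\dots,\lambda_0,\Lambda$ in turn, each large in terms of $M$ and the previous one. Lemma \ref{avoid}, applied to $R^*$ and the marks, gives a $\lambda_0$-cone.

Suppose that a $\lambda_j$-cone $Y$ has $|K|\ge j$ and is not good. Then $|K|<m$, as otherwise every index is a checkpoint. Let $E$ consist of $x_{i-1}$ and $x_i$ for all checkpoints $i>0$, so that $|E|<2M$. Lemma \ref{avoid} gives a $\lambda_{j+1}$-cone whose base $x_{u+1},\dots,x_{u'-1}$ lies in that of $Y$ and avoids $E$. No checkpoint lies in $(u,u']$, so $S_u\cap S_{u'}\supsetneq K$. Thus a good cone appears after at most $m$ repetitions.
\end{proof}

\subsection{Coloring a good cone}

Fix a good cone $Y$. Let $\psi$ be any coloring of $G[\partial Y\cup S_0\cup S_\ell\cup Z]$. We extend $\psi$ to $Y$ and to the vertices strictly between $0$ and $\ell$. This is a local reduction, and so proves Theorem \ref{mone}. Let $F$ be the set of colors not used on $Z$. Then $|F|\ge3m$.

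\begin{lemma}\label{steps}
Let $1\le i\le\ell$. Every coloring of $G[S_{i-1}\cup\{x_{i-1}\}\cup Z]$ that agrees with $\psi$ on $Z$ extends to $H_i$ in each of the following ways.
\begin{itemize}
\item \emph{Ordinary step.} The vertex $x_i$ gets any prescribed color not used on $S_{i-1}\cup\{x_{i-1}\}\cup Z_1$. The vertices of $S_i\setminus S_{i-1}$ get distinct colors of $F$, not used on $x_{i-1}$, $x_i$ or $S_{i-1}\cap S_i$.
\item \emph{Special step at a given $s\in S_{i-1}\setminus S_i$.} The vertices of $(S_i\setminus S_{i-1})\cup\{x_i\}$ get distinct colors of $F$, not used on $s$ or $S_{i-1}\cap S_i$.
\end{itemize}
The same holds from right to left.
\end{lemma}
\begin{proof}
The target is $G[V(H_i)\cup Z]$. The paths $Q_1,\dots,Q_m,Q$ provide leads from $S_{i-1}$, $x_{i-1}$, $x_i$ and $S_i$ to the pins, in this order. A vertex of $S_{i-1}\cap S_i$ has two leads. For the two steps we use cables whose wires represent, respectively,
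\[
S_{i-1},\ \{x_{i-1},x_i\},\ S_i
\qquad\text{and}\qquad
S_{i-1},\ \{s,x_{i-1}\},\ \{s,x_i\},\ S_i .
\]
This is allowed because $m\ge2$. Connect each lead by $=$ to its wire.

Give each vertex whose color is known or prescribed that color as its name. Give the other vertices of $S_i\cup\{x_i\}$ distinct new names. According to these names, relate all pairs of apex vertices, each wire with each apex vertex, and any two wires in the same cable or in consecutive cables. No crossings are needed. No loop arises, since $x_i$ has no neighbor in $Z_2$. Color the resulting odd minor, and permute the colors to agree with the known and prescribed ones.
\end{proof}

If $x_i$ is colored by either step and $x_{i+1}$ by an ordinary step, then neither of their colors appears on $S_{i+1}$. So ordinary steps can continue to alternate these two colors for as long as we like. Such an alternating interval is a \emph{run}. We divide the base into runs, each with more than $c$ vertices. Unless stated otherwise their colors lie in $F$. This is possible because $|F|\ge m+4$. By Lemma \ref{geom}(iv), we can also choose the colors of the two outermost runs to avoid the colors of the neighbors of their margins in $\partial Y$.

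Let $h=i_{M-c-2}$. Color $H_\ell,\dots,H_{h+1}$ from the right with a single run ending at $x_h$. From the left, use a first run ending at $x_{i_{c+1}}$. Put $F'=F\setminus\psi(K)$ and $m'=m-|K|$. From then on, the vertices of $S_i\setminus K$ always have distinct colors in $F'$.

Our last run from the left will end at $x_h$. Both sides will then color $(S_h\setminus K)\cup\{x_h\}$ injectively from $F'$. So it suffices to arrange that the left coloring at $h$ can be changed by an arbitrary permutation of $F'$.

A \emph{site} is an index $i\ge i_{c+1}$ such that $x_i$ is the first or last vertex of its run. Let $F_i$ be the set of colors of $F'$ absent from $S_i\cup\{x_i\}$. At a site we may permute $F_i$ on everything colored after step $i$ from the left. The coloring stays proper and has the same runs.

At the end of a run, say at $x_i$, we can produce a site at which a given color $\gamma\in F'$ is absent. If $\gamma$ is not on $S_i$, use $i$, or prolong the run by one step when $x_i$ has color $\gamma$. If $\gamma$ is the color of $s\in S_i$, prolong the run to the last $j$ with $s\in S_j$, and begin the next run with the special step at $s$. Then $\gamma\in F_{j+1}$.

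A \emph{round} consists of doing this for every $\gamma\in F'$, completing a new run each time. We have
\[
|F'|\ge3m-|K|=2m'+m+|K|\ge2m'+2,\qquad |F_i|\ge|F'|-m'-1 .
\]
If $|F'|\ge2m'+3$, then any two of the sets $F_i$ meet.

Otherwise $m=2$, $K=\emptyset$ and $|F|=6$. Since $k-|Z_1|\ge7$, some color $\zeta\notin F$ is not used on $Z_1$. In this case add to the round a run that uses $\zeta$ and ends at a vertex $x_i$ of color $\zeta$. At this site $|F_i|\ge m'+2$, so $F_i$ meets all the other sets.

In both cases, the sets $F_i$ of one round form a connected hypergraph covering $F'$. So their symmetric groups generate the symmetric group of $F'$.

Perform $k!$ rounds, and finish with a run ending at $x_h$. There is room for this, since producing one site and completing a run passes at most $c+4$ checkpoints. By applying permutations at the sites, from the last to the first, we can change the colors at $h$ by any element of the product of their symmetric groups. Each round enlarges this product unless it is already the whole group. So every permutation of $F'$ occurs, and we make the two colorings agree at $h$.

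It remains to color $Y^\circ$. Each of its vertices has at least seven colors not used on $Z_1$. By Lemma \ref{geom}(ii) and (iii), a vertex with a neighbor in $\partial Y$ loses at most two colors to $\partial Y$, and at most two to the base. Any other vertex has its base neighbors in at most two runs, and so loses at most four colors. Every vertex that loses a color lies on the outer face of $H^*[Y^\circ]$. Theorem \ref{thom} completes the coloring, and the proof of Theorem \ref{mone}.\qed

\section{Finale}\label{sfin}

\begin{proof}[Proof of Theorem \ref{core}]
We first fix the constants. Recall that $n$ depends only on $k$.
\begin{itemize}
\item Given the $(s_0,c_0)$-region $X_0$, take $\Lambda$ as required in Sections \ref{sforce} and \ref{sswap}. Put $\theta_1=\theta(n,\Lambda)$ and $s_1=s_0+3\theta_1+k$.
\item Take an $(s_1,c_1)$-region $X_1\subseteq X_0$. Put
\[
\lambda=(3\theta_1+2)(k+1)\,\nu(n,\Lambda,c_1+2\theta_1)+3(c_1+2\theta_1),\qquad \Lambda'=\Lambda+2\lambda,
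\]
and $\theta_2=\max(s_1,\theta(n,\Lambda'))$.
\item Take a $(2\theta_2,c_2)$-region $X_2\subseteq X_1$ with at least $3(c_2+3\theta_2)$ vertices and ratio at least $\nu(n,\Lambda',c_2+3\theta_2)$.
\end{itemize}
By Lemma \ref{region}, $X_2$ exists if $|X_1|$ exceeds a computable function of $k,c_0,c_1$. Such an $X_1$ exists if $|X_0|$ exceeds a computable function of $k,c_0$. Such an $X_0$ exists if $|V(G)|$ exceeds a computable function of $k$. The lemma also bounds $c_0,c_1,c_2$. So all the reductions used have computably bounded size, and we choose $f$ larger than all these bounds.

\medskip\noindent\emph{A planar piece.}
The graph $G\inc{X_2}$ is $(\theta_2,c_2+3\theta_2)$-unbreakable. Indeed, in a separation $(A,B)$ of order at most $\theta_2$, we may assume that $A\setminus B$ contains at most $\theta_2$ neighbors of $X_2$. Then $X_2\setminus B$ has at most $2\theta_2$ neighbors, so it has fewer than $c_2$ vertices or equals $X_2$. In either case one side is small.

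Lemma \ref{row}, with $\Lambda'$ in place of $\Lambda$, gives a row. By Theorem \ref{mone} and Lemma \ref{planarpiece}, $|Z_1|=k-4$, $|Z_2|\le1$, and $\Pi=G[R\cup T\cup Z_2]$ is a plane graph in which $\widehat R=R$. We show that $G-Z_1$ is planar.

\medskip\noindent\emph{A second row inside it.}
Apply Lemma \ref{heavy} to $R$ in $\Pi$, with parameters $\theta_1,c_1,\lambda$ and with $\mu$ counting all vertices. We get $Y\subseteq R$. Put $J=\Pi\inc Y=(G-Z_1)\inc Y$ and $\Omega=N_\Pi(Y)$. The graph $J$ can be drawn in a disk with $\Omega$ on the boundary, and this gives $\Omega$ a cyclic order. By Lemma \ref{heavy}(b), $J$ is $(\theta_1,c_1+2\theta_1)$-unbreakable, and every $U\subseteq\Omega$ with $|U|\le4$ is free.

For each such $U$, Lemma \ref{row} gives a second row, inside $J$, with $U$ as further terminals. This row also has $m=1$. Let $Z_1'\subseteq Z_1\cup V(J)$ play the role of $Z_1$ for it, so that $|Z_1'|=k-4$. If $Z_1'$ contained a vertex of $J$, then the second scheme of Lemma \ref{clique}, with this vertex as target, would give a $K_5$-minor in $\Pi$. So $Z_1'=Z_1$. The schemes below use the second row, and connect to no apex vertices other than those of $Z_1$. Hence their forests may have leaves in $U$.

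Apply Theorem \ref{two} to $G'=G-Z_1-Y$ and $\Omega$.

\medskip\noindent\emph{There is no cross.}
Suppose there is one, and let $U$ be the set of its ends. Let $u_1,\dots,u_4$ be the order of $U$ in the second row. Both pairings that are non-crossing in this order are realized by disjoint paths in $J$. As $J$ is drawn in a disk, the cross must therefore join $u_1$ to $u_3$ and $u_2$ to $u_4$.

After $u_4$, place a cable with a wire $w_1$ and two upper wires $w_2,w_3$. Then place a cable with a wire $w_4$ and an upper wire $w_5$. Let connections leave the cables in the non-crossing order
\begin{gather*}
w_1u_4;\quad w_2u_3,\ w_2w_5,\ w_2w_3;\quad w_3w_2,\ w_3w_5,\ w_3w_4;\quad w_1w_4;\\
w_4w_1,\ w_4w_3;\quad w_5w_3,\ w_5w_2,\ w_5u_2;\quad w_4u_1 .
\end{gather*}
The cross completes the connections $w_1w_5$ and $w_2w_4$. The connections $w_1w_2$, $w_1w_3$ and $w_4w_5$ are made within the cables. Mark all ten connections $\ne$. Also relate by $\ne$ each wire with each vertex of $Z_1$, and all pairs in $Z_1$. By Lemma \ref{scheme}, $G$ has an odd $K_{k+1}$-minor, a contradiction.

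\medskip\noindent\emph{There is no cell.}
Otherwise choose a nonempty $D\subseteq V(G')\setminus\Omega$ with the fewest neighbors in $G'$. It has at most three. By Menger's theorem they are joined to a set $U\subseteq\Omega$ by disjoint paths of $G'-D$ that meet $\Omega$ only in $U$. With these leads, the schemes of Lemma \ref{cells} impose on $G[N[D]]$ the pattern of any coloring of $G[N(D)]$. This is a split with $\sigma$ empty, a contradiction.

\medskip
Thus $G'$ can be drawn in a disk with $\Omega$ on the boundary in order. Gluing this disk to the disk of $J$ shows that $G-Z_1$ is planar. Since $|Z_1|=k-4$, the graph $G$ is not a counterexample. This proves Theorem \ref{core}, and hence Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

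\bibitem{CX} R. Curticapean and M. Xia, Parameterizing the permanent: hardness for fixed excluded minors, \emph{SOSA 2022}.

\bibitem{Dirac} G. A. Dirac, Trennende Knotenpunktmengen und Reduzibilit\"at abstrakter Graphen mit Anwendung auf das Vierfarbenproblem, \emph{J. Reine Angew. Math.} 204 (1960), 116--131.

\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin, Islands in minor-closed classes. I. Bounded treewidth and separators, arXiv:1710.02727.

\bibitem{FKMPW} J.-O. Fr\"ohlich, K. Kawarabayashi, T. M\"uller, J. Pott and P. Wollan, Linkages in large graphs of bounded tree-width, preprint, 2014.

\bibitem{Gal} T. Gallai, Maximum-minimum S\"atze und verallgemeinerte Faktoren von Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 12 (1961), 131--173.

\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour and A. Vetta, On the odd-minor variant of Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

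\bibitem{K} K. Kawarabayashi, The odd Hadwiger's conjecture is ``almost'' decidable, arXiv:1508.04053.

\bibitem{KM} K. Kawarabayashi and B. Mohar, Approximating the list-chromatic number and the chromatic number in minor-closed and odd-minor-closed classes of graphs, \emph{STOC 2006}, 401--416.

\bibitem{KR} K. Kawarabayashi and B. Reed, Hadwiger's conjecture is decidable, \emph{STOC 2009}, 445--454.

\bibitem{KRW} K. Kawarabayashi, B. Reed and P. Wollan, The graph minor algorithm with parity conditions, \emph{FOCS 2011}, 27--36.

\bibitem{KTW} K. Kawarabayashi, R. Thomas and P. Wollan, A new proof of the flat wall theorem, \emph{J. Combin. Theory Ser. B} 129 (2018), 204--238.

\bibitem{KT} K. Kawarabayashi and M. Thorup, The minimum $k$-way cut of bounded size is fixed-parameter tractable, \emph{FOCS 2011}, 160--169.

\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson, Disproof of the odd Hadwiger conjecture, arXiv:2512.20392.

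\bibitem{Lag} J. Lagergren, Upper bounds on the size of obstructions and intertwines, \emph{J. Combin. Theory Ser. B} 73 (1998), 7--40.

\bibitem{MSW} D. Marx, P. Seymour and P. Wollan, Rooted grid minors, \emph{J. Combin. Theory Ser. B} 122 (2017), 428--437.

\bibitem{OAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint, 2026, github.com/openai/math.

\bibitem{RSST} N. Robertson, D. P. Sanders, P. Seymour and R. Thomas, The four-colour theorem, \emph{J. Combin. Theory Ser. B} 70 (1997), 2--44.

\bibitem{Th} C. Thomassen, Every planar graph is 5-choosable, \emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{Wood} D. R. Wood, Hadwiger's conjecture and chordal partitions, arXiv:2612.31855.

\end{thebibliography}
\end{document}
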